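\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\kkk}{\mathfrak{k}}
\newcommand{\llll}{\mathfrak{l}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\qqq}{\mathfrak{q}}
\newcommand{\zzz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ct}{\mathrm{ct}}
\numberwithin{equation}{section}

\begin{document}

\title[Matrices with a repeated eigenvalue]{Equations of high degree for \\
matrices with a repeated eigenvalue}
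\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonzero polynomial that vanishes on the real symmetric or the Hermitian
$n\times n$ matrices with a repeated eigenvalue has degree at least
$\binom n2$, and the equations of this degree define the variety as a set.
It is shown that they do not generate its ideal when $n$ is large.
For symmetric matrices we construct a minimal generator in each of the
degrees $\binom n2+k(n-8k-8)$ with $0\le k\le n/16$. For Hermitian matrices,
and for the singular elements of each classical Lie algebra, the largest
degree of a minimal generator exceeds the smallest by an amount at least
quadratic in the rank. There are similar results for matrices with a bounded
number of distinct eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

For $n\ge2$ let $Y$ be the variety of real symmetric $n\times n$ matrices that
have a repeated eigenvalue, and let $I$ be the ideal of polynomials vanishing
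on $Y$. The ideal $I$ is graded and stable under conjugation by the orthogonal
group. It contains the discriminant, but $Y$ has codimension two. There is a
parallel ideal for Hermitian matrices. Its complexification defines the
derogatory matrices, that is, the complex matrices whose minimal polynomial
has degree less than $n$. This in turn is a special case of the ideal of the
singular (nonregular) elements of a complex reductive Lie algebra.

The equations of lowest degree have been studied in connection with
expressions for the discriminant as a sum of squares \cite{Il} \cite{La}
\cite{Pa} \cite{Do1}. The coordinates of $1\wedge A\wedge\dots\wedge A^{n-1}$
have degree $\binom n2$ and define $Y$ as a set. Kostant and Wallach \cite{KW}
\cite{Ko2} proved that for a simple Lie algebra with $N$ positive roots the
ideal is zero below degree $N$, and determined the structure of a module of
equations of degree $N$ whose zeros are the singular elements. Domokos
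\cite{Do2} found minimal generators for $3\times3$ Hermitian and symmetric
matrices; see \cite[7.5]{St} and \cite{We} for computations with small
symmetric matrices. In all the cases known to us the ideal is generated by its
lowest component, and it is natural to ask whether this is always so.

We show that the answer is negative for symmetric matrices when $n\ge17$ and
for Hermitian matrices when $n\ge14$. For symmetric matrices there are minimal
generators in at least $n/16$ different degrees. They are given explicitly,
and the last of them has degree about $\frac{17}{16}\binom n2$
(Theorem \ref{sym thm}). For Hermitian matrices some minimal generator has
degree at least $\binom n2+(n-3)^2/40-5/2$, and the same excess over $N$ occurs
for the orthogonal and symplectic Lie algebras of rank $n$
(Theorem \ref{lie thm}).

The proofs treat the ideal one isotypic component at a time, by restricting
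covariants to the diagonal matrices as in \cite{Br} and \cite{KNV}.
After division by the Vandermonde product, the value of a covariant at a point
where several eigenvalues coincide is an eigenvector of a Casimir operator,
with a prescribed eigenvalue. Casimir conditions of this kind go back to
Kostant \cite{Ko1}, and were applied to zero weight spaces in \cite{MT}.
We find representations that meet the condition for one cluster of eigenvalues
but are excluded, by the branching rules, when the cluster is enlarged. The
corresponding component of a covariant must then vanish along many
hyperplanes, which forces its degree to be large.

As an application we treat the varieties of matrices with at most $r$ distinct
eigenvalues, which were considered in \cite{Do2} and \cite{Do3}
(Theorem \ref{few thm}).

We do not determine a complete set of generators, nor the least $n$ for which
a generator of degree greater than $\binom n2$ is needed.

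\section{The covariants vanishing on $Y$}

This section fixes notation, states the two main theorems, and reduces the
study of the ideal to that of certain polynomial maps on a Cartan subspace.
It ends with a test for minimal generators and a method of producing
covariants. All modules other than polynomial rings and their ideals are finite
dimensional, rational, and defined over $\C$. We write $[n]=\{1,\dots,n\}$.

\subsection{The ideal $I$}

Two settings are treated together.
\begin{enumerate}
\item[(S)] The group $K=O(n,\C)$, $n\ge2$, acts by conjugation on the space
$\ppp$ of symmetric matrices. Let $\aaa\subset\ppp$ and $M\subset K$ consist of
the diagonal matrices. The roots are the linear forms $x_i-x_j$ on $\aaa$, and
$W$ is the group of permutation matrices.
\item[(L)] A connected reductive group $K$ acts on its Lie algebra $\ppp$.
Let $M$ be a maximal torus, $\aaa$ its Lie algebra, and $W$ the Weyl group.
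\end{enumerate}
Let $N$ be the number of positive roots, $\Delta$ their product, and
$r_\alpha\in W$ the reflection in the root $\alpha$. Define $Y$ to be the
Zariski closure of $K\cdot\{x\in\aaa\mid\Delta(x)=0\}$, and let
$I\subset\C[\ppp]$ be its ideal.

Since $O(n,\R)$ and $U(n)$ are Zariski dense in $O(n,\C)$ and $GL(n,\C)$, for
these groups $I$ is the complexification of the ideal of the real symmetric
(resp. Hermitian) matrices with a repeated eigenvalue. In setting (L), $Y$ is
the set of all singular elements. Indeed that set is closed, and any singular
element is conjugate to an element of the solvable radical of a parabolic
subalgebra with a single simple root $\alpha$, in which the conjugates of
$\ker\alpha$ are dense.

Say that $I$ has a \textit{minimal generator} of degree $d$ if some homogeneous
element of $I$ of degree $d$ lies outside the ideal generated by the elements
of $I$ of lower degree.

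\begin{thm}\label{sym thm}
In setting \textup{(S)}, for each integer $k$ with $0\le16k\le n$, the ideal
$I$ has a minimal generator of degree
\begin{equation*}
  \binom n2+k(n-8k-8).
\end{equation*}
\end{thm}

The $k$-th of these degrees exceeds the previous one by $n-16k$.

\begin{thm}\label{lie thm}
In setting \textup{(L)}, suppose that the Dynkin diagram has a subdiagram of
type $A_{n-1}$. Let $a\ge1$ be an integer with $n-10a\ge4$. Then $I$ has a
minimal generator of degree at least
\begin{equation*}
  N+a(n-10a-3).
\end{equation*}
\end{thm}

For $n\ge14$ this applies to $\mathfrak{gl}_n$, $\ssl_n$, $\so_{2n}$,
$\so_{2n+1}$ and $\mathfrak{sp}_{2n}$. If $a$ is an integer nearest to
$(n-3)/20$ then $a(n-10a-3)\ge(n-3)^2/40-5/2$.

\begin{ex}
For symmetric matrices of size $17$ there are minimal generators of degrees
$136$ and $137$. For size $49$ there are minimal generators of degrees $1176$,
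$1209$, $1226$ and $1227$. The ideal of the derogatory matrices of size $14$
begins in degree $91$ and is not generated in that degree.
\end{ex}

The two theorems are proved in sections \ref{sym sec} and \ref{lie sec}.

\subsection{Restriction}

Let $V$ be a $K$-module and $\alpha$ a root. There is a decomposition
\begin{equation*}
  V^M=\bigoplus_{s\ge0}V^M_{\alpha,s},
\end{equation*}
whose $s$-th summand is said to have \textit{spin} $s$ for $\alpha$.
In setting (L), $V^M_{\alpha,s}$ is the intersection of $V^M$ with the isotypic
component of type $\Sym^{2s}\C^2$ for the copy of $\ssl_2$ attached to $\alpha$.
In setting (S), let $\alpha=x_i-x_j$ and $L_{ij}=E_{ij}-E_{ji}\in\so_n$.
The operator $L_{ij}^2$ commutes with $M$, and $\exp(\pi L_{ij})\in M$.
Hence the eigenvalues of $-L_{ij}^2$ on $V^M$ have the form $4s^2$ with $s\ge0$
an integer, and $V^M_{\alpha,s}$ is the corresponding eigenspace.
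In both settings $r_\alpha$ acts on $V^M_{\alpha,s}$ by $(-1)^s$.
For a map $P$ with values in $V^M$ we write $P_{\alpha,s}$ for its component of
spin $s$.

A \textit{covariant} is a $K$-equivariant polynomial map $F:\ppp\to V$. It is
determined by its restriction to $\aaa$, which is a $W$-equivariant map
$\aaa\to V^M$.

\begin{prop}\label{restriction}
A $W$-equivariant polynomial map $P:\aaa\to V^M$ is the restriction of a
covariant if and only if $P_{\alpha,s}$ is divisible by $\alpha^s$ for all
$\alpha$ and $s$.
\end{prop}

In setting (L) this is due to Khoroshkin, Nazarov and Vinberg \cite{KNV}.
Their condition, that $e_\alpha^sP$ be divisible by $\alpha^s$ for all $s$, is
equivalent to the one above. We include a proof for setting (S).

\begin{proof}
Let $\alpha=x_1-x_2$ and let $\qqq$ be the space of block diagonal matrices
\begin{equation*}
  \diag(B,x_3,\dots,x_n),\qquad
  B=\begin{pmatrix}t+u&v\\v&t-u\end{pmatrix}.
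\end{equation*}
The rotation group $SO(2)$ of the first two coordinates acts on
$z_\pm=u\pm\sqrt{-1}\,v$ by its two characters of degree $\pm2$. So the
$SO(2)$-equivariant polynomial maps $\qqq\to V$ are those of the form
\begin{equation}\label{rank one}
  Q_0+\sum_{s>0}(z_+^sQ_s^++z_-^sQ_s^-),
\end{equation}
where each $Q$ is a polynomial in $z_+z_-,t,x_3,\dots,x_n$ with values in the
eigenspace of $SO(2)$ for the character of the corresponding degree $0$ or
$\pm2s$. On $\aaa$ one has $z_\pm=\alpha/2$. This proves that the condition is
necessary.

Conversely suppose that it holds. We may assume that $P$ is homogeneous. By
equivariance $P_{\alpha,s}/\alpha^s$ is even in $\alpha$, so $P$ extends to a
map $\widetilde P$ of the form \eqref{rank one}.

The generalized eigenspaces of a complex symmetric matrix are mutually
orthogonal, and so have orthonormal bases. Thus a matrix with distinct
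eigenvalues has the form $gxg^{-1}$ with $g\in K$ and $x\in\aaa$, and
$F(gxg^{-1})=gP(x)$ is a well-defined equivariant map on the set $\ppp_0$ of
such matrices. Let $\ppp_1$ be the set of matrices with at least $n-1$ distinct
eigenvalues, and $\qqq^\circ\subset\qqq$ the open set where $x_3,\dots,x_n$ are
distinct and are not eigenvalues of $B$. Conjugation gives a surjection
$K\times\qqq^\circ\to\ppp_1$. It is a submersion, because different blocks have
disjoint spectra. Over $\ppp_0$ we have $F(gqg^{-1})=g\widetilde P(q)$. Using
local sections, it follows that $F$ extends holomorphically to $\ppp_1$.

The fibers of the characteristic polynomial on $\ppp$ all have the same
dimension \cite{KR}, so the complement of $\ppp_1$ has codimension at least two.
By Hartogs' theorem $F$ extends to $\ppp$. Being homogeneous, it is a
polynomial map.
\end{proof}

\subsection{Admissible maps}

A covariant $F$ vanishes on $Y$ if and only if $F|_\aaa=\Delta\phi$ for a
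polynomial map $\phi:\aaa\to V^M$. Call the maps $\phi$ that arise in this way
\textit{admissible}. If $\phi$ is homogeneous of degree $e$ then the coordinates
of $F$ are elements of $I$ of degree $N+e$.

\begin{cor}\label{admissible}
A polynomial map $\phi:\aaa\to V^M$ is admissible if and only if
\begin{enumerate}
\item $\phi(wx)=(-1)^w\,w\phi(x)$ for all $w\in W$, and
\item $\phi_{\alpha,s}$ is divisible by $\alpha^{s-2}$ for all $\alpha$ and all
$s\ge3$.
\end{enumerate}
In that case $\phi(x)\in V^M_{\alpha,1}$ whenever $\alpha(x)=0$.
\end{cor}
\begin{proof}
By Proposition \ref{restriction}, $\phi$ is admissible if and only if (1) holds
and $\alpha^{s-1}$ divides $\phi_{\alpha,s}$ for $s\ge1$. Condition (1) gives
$\phi_{\alpha,s}(r_\alpha x)=(-1)^{s-1}\phi_{\alpha,s}(x)$. Hence, if
$\phi_{\alpha,s}\ne0$, its order of vanishing along $\ker\alpha$ has the parity
of $s-1$. So this order is at least $s-1$ as soon as it is at least $s-2$, and
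it is positive for $s=0$. Both assertions follow.
\end{proof}

\subsection{Vectors of spin one}

In setting (L), fix from now on a subdiagram of type $A_{n-1}$, identify the
corresponding subalgebra with $\ssl_n$, and write its roots as $x_i-x_j$.
For $B\subset[n]$ let $\kkk_B$ be the subalgebra $\so(B)$ in setting (S) and
$\ssl(B)$ in setting (L). In the latter case a $\kkk_B$-module generated by a
vector of $V^M$ has its weights in the root lattice. We regard it as a
$GL(B)$-module on which the scalars act trivially, so that its weights are
integer sequences with sum zero.

Say that $v\in V^M$ has \textit{spin one on $B$} if $v\in V^M_{\alpha,1}$ for
all $\alpha=x_i-x_j$ with distinct $i,j\in B$. By Corollary \ref{admissible},
the value of an admissible map has spin one on $B$ at every point where these
roots vanish.

Let $m=|B|$. The Casimir operator, which is $-\sum_{i<j}L_{ij}^2$ or
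$\sum_{i,j}E_{ij}E_{ji}$ with indices in $B$, acts on the irreducible module of
highest weight $\la$ by the scalar
\begin{equation}\label{casimir}
  c_m(\la)=\begin{cases}
  \sum_{i\le m/2}\la_i(\la_i+m-2i)&\text{in setting (S),}\\
  \sum_{i\le m}\la_i(\la_i+m+1-2i)&\text{in setting (L).}
  \end{cases}
\end{equation}

\begin{lem}\label{casimir lem}
If $v$ has spin one on $B$, then every highest weight $\la$ of the
$\kkk_B$-module generated by $v$ satisfies $c_m(\la)=2m(m-1)$.
\end{lem}
\begin{proof}
Each of the $\binom m2$ operators $-L_{ij}^2$
(resp. $E_{ij}E_{ji}+E_{ji}E_{ij}$) multiplies $v$ by $4$, and in setting (L)
the $E_{ii}$ annihilate $v$. The Casimir operator is central.
\end{proof}

\subsection{Examples}\label{examples}

The constant admissible maps are the vectors of spin one for all roots, and
they give the equations of degree $N$. Here are three such vectors in setting
(L). The last two are used in section \ref{lie sec}.

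\begin{enumerate}
\item (Kostant--Wallach) The top exterior power of $\aaa$, viewed as a line in
$\bigwedge\ppp$, has spin one for every root. It gives the module of equations
of \cite{KW}.

\item (Cyclic vectors) Let $E_b=\Sym^b((\C^b)^*)\otimes\det$, the irreducible
$GL(b)$-module of highest weight $(1^{b-1},1-b)$. Its zero weight space is
spanned by the product of the $b$ coordinate functions. This vector has spin
one on $[b]$, and for $Q\subset[b]$ it generates a $\kkk_Q$-module isomorphic
to $E_{|Q|}$. The corresponding equations are the coefficients of
$\det(y,Ay,\dots,A^{b-1}y)$; compare \cite{IM} and \cite{Do2}.

\item (Squares) Let $E$ be the irreducible $GL(10)$-module of highest weight
$(3^4,(-2)^6)$. The vector $e_1^2\wedge\dots\wedge e_{10}^2$ of
$\bigwedge^{10}(\Sym^2\C^{10})\otimes\det^{-2}$ has spin one on $[10]$, since
$\bigwedge^2\Sym^2\C^2$ is irreducible of dimension three. It generates the
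whole module, since squares span $\Sym^2\C^{10}$ and bases are dense among
$10$-tuples of vectors. The line $\bigwedge^{10}\Sym^2\C^4$ consists of highest
weight vectors of weight $(5^4,0^6)-(2^{10})$. So $E$ is a direct summand, and
by projection $E$ contains a nonzero vector of spin one on $[10]$.
\end{enumerate}

\subsection{A test for generators}

Let $z\in\aaa$ and let $\llll$ be a semisimple subalgebra of the Lie algebra of
the stabilizer of $z$. Choose a set of isomorphism classes of irreducible
$\llll$-modules. In every $K$-module let $\pi$ be the projection onto the sum
of the corresponding isotypic components.

\begin{prop}\label{test}
Suppose that $\pi\phi(z)=0$ for every admissible map $\phi$ of degree less than
$e$. Let $F$ be a covariant with $F|_\aaa=\Delta\psi$ and $\pi\psi(z)\ne0$.
Then some coordinate of $F$ lies outside the ideal $J$ generated by the
elements of $I$ of degree less than $N+e$. This remains true in the local ring
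of $\ppp$ at $z$.
\end{prop}
\begin{proof}
Suppose not. The polynomials $h$ such that all coordinates of $hF$ lie in $J$
form a $K$-stable ideal, whose zero set does not meet the closed orbit $Kz$.
Since $K$ is reductive, this ideal contains an invariant $h$ with $h(z)=1$.

Let $U$ be the space of elements of $I$ of degree less than $N+e$ and
$F_U:\ppp\to U^*$ the evaluation map. It is a covariant vanishing on $Y$, whose
admissible map $\phi_U$ has degree less than $e$. There is a polynomial map
$G:\ppp\to\Hom(U^*,V)$ with $hF=G\cdot F_U$. After applying the Reynolds
operator we may assume that $G$ is equivariant. Restrict to $\aaa$, cancel
$\Delta$, and evaluate at $z$ to obtain
\begin{equation*}
  \psi(z)=G(z)\phi_U(z).
\end{equation*}
The linear map $G(z)$ commutes with the stabilizer of $z$, and hence with
$\pi$. Therefore $\pi\psi(z)=0$, a contradiction.
\end{proof}

\subsection{Averaging}

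\begin{lem}\label{averaging}
Let $z\in\aaa$ and let $\Phi_z$ be the set of positive roots vanishing at $z$.
Suppose that $0\ne v\in V^M$ and that for each $\alpha\in\Phi_z$ one has
$v\in V^M_{\alpha,s_\alpha}$ with $s_\alpha\in\{0,1\}$. Put
$\delta=\prod_{\alpha\in\Phi_z}\alpha^{s_\alpha}$. There is a covariant whose
restriction $P$ to $\aaa$ has the following properties.
\begin{enumerate}
\item $P-\delta v$ vanishes at $z$ to order greater than $\deg\delta$.
\item If $P(x)\ne0$, then for some $w\in W$ the only positive roots that vanish
at $w^{-1}x$ are roots $\alpha\in\Phi_z$ with $s_\alpha=0$.
\end{enumerate}
In particular, if all $s_\alpha=1$, there is an admissible map whose value at
$z$ is a nonzero multiple of $v$.
\end{lem}
\begin{proof}
The stabilizer $W_z$ is generated by the $r_\alpha$ with $\alpha\in\Phi_z$.
It preserves the line through $v$, so it permutes the factors of $\delta$ up to
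sign. It follows that $r_\alpha$ multiplies both $v$ and $\delta$ by
$(-1)^{s_\alpha}$, and the map $\delta v$ is $W_z$-equivariant.

Choose a polynomial $h$ on $\aaa$ with $h(z)=1$ that vanishes at the other
points of $Wz$ and is divisible by every positive root outside $\Phi_z$.
Let $g=h^t$, where $t$ is larger than $\deg\delta$ and all the spins in $V$.
Define
\begin{equation*}
  P(x)=\frac1{|W_z|}\sum_{w\in W}g(w^{-1}x)\,\delta(w^{-1}x)\,wv.
\end{equation*}
The map $g\delta v$ satisfies the divisibility conditions of Proposition
\ref{restriction}, and these conditions are stable under $W$. So $P$ extends to
a covariant. The terms with $w\notin W_z$ vanish at $z$ to order at least $t$,
and the others are $g(w^{-1}x)\delta(x)v$. This gives (1). Property (2) holds
for each term.
\end{proof}

\section{Symmetric matrices}\label{sym sec}

Throughout this section we are in setting (S). For $B\subset[n]$ with $|B|=16$,
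let $\pi_B$ be the projection onto the sum of the two $\kkk_B$-isotypic
components with highest weights $(5^7,5)$ and $(5^7,-5)$. We show that these
representations contain vectors of spin one on $B$, and that such vectors do
not survive the addition of a seventeenth index.

\subsection{Exterior algebras}

Let $\Lambda_m=\bigwedge(\C^n\otimes\C^m)$, with generators $\theta_{ia}$ for
$i\in[n]$ and $a\in[m]$, and with $O(n)$ acting on the first index. For a subset
$\gamma\subset[m]$ of even cardinality let $\theta_i^\gamma$ be the product of
the $\theta_{ia}$ with $a\in\gamma$, taken in increasing order. These elements
commute. Thus the monomials $\theta_1^{\gamma_1}\dotsm\theta_n^{\gamma_n}$ are
fixed by $M$, and $W$ permutes them without signs. The symmetric difference of
sets is written $\triangle$.

\begin{lem}\label{exterior}
\begin{enumerate}
\item The spins of $\theta_1^{\gamma_1}\dotsm\theta_n^{\gamma_n}$ for the root
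$x_i-x_j$ are at most $\frac12|\gamma_i\triangle\gamma_j|$.
\item Let $|B|=16$. Suppose that $v\in\Lambda_m^M$ has spin one on $B$ and
involves no $\theta_{ia}$ with $i\in B$ and $a>5$. Then $\pi_Bv=v$.
\end{enumerate}
\end{lem}
\begin{proof}
As an $O(n)$-module $\Lambda_m$ is the tensor product of $m$ copies of
$\bigwedge\C^n$. The $a$-th factor of the monomial is fixed by the rotations of
the $ij$-plane unless $a\in\gamma_i\triangle\gamma_j$, and in that case it lies
in a copy of the standard representation of $SO(2)$. This proves (1).

The weights of $\kkk_B$ on $\bigwedge\C^n$ have entries in $\{0,\pm1\}$. So the
weights of the module generated by the vector $v$ of (2) have entries of
absolute value at most $5$. By \eqref{casimir} each of its highest weights
satisfies
\begin{equation*}
  c_{16}(\la)\le\sum_{i=1}^85(21-2i)=480,
\end{equation*}
with equality only for $\la=(5^7,\pm5)$. Since $480=2\cdot16\cdot15$, Lemma
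\ref{casimir lem} shows that equality holds.
\end{proof}

\begin{ex}\label{omega}
Let $\EE$ be the set of the sixteen subsets of $[5]$ of even cardinality, and
for $|B|=16$ put
\begin{equation*}
  \Omega_B=\det(\theta_i^\gamma)_{i\in B,\,\gamma\in\EE}\in\Lambda_5.
\end{equation*}
This is nonzero, as its terms are distinct monomials. Two members of $\EE$
differ in at most four elements, so the spins of $\Omega_B$ for the roots inside
$B$ are at most two. They are odd because $\Omega_B$ is alternating. Hence
$\Omega_B$ has spin one on $B$ and $\pi_B\Omega_B=\Omega_B$. In the language of
skew Howe duality \cite{Ho}, $\Omega_B$ spans the top exterior power of a
half-spin representation of $\so_{10}$.
\end{ex}

\subsection{Forced zeros}

\begin{lem}\label{seventeen}
Let $|B|=16$ and $j\notin B$. If $v$ has spin one on $B\cup\{j\}$ then
$\pi_Bv=0$.
\end{lem}
\begin{proof}
The $\so_{16}$-module of highest weight $\mu$ occurs in the $\so_{17}$-module of
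highest weight $\la$ only if
\begin{equation*}
  \la_1\ge\mu_1\ge\la_2\ge\mu_2\ge\dots\ge\la_8\ge|\mu_8|
\end{equation*}
\cite[8.1]{GW}. For $\mu=(5^7,\pm5)$ this means $\la=(\ell,5^7)$ with $\ell\ge5$
an integer, and then
\begin{equation*}
  c_{17}(\la)=\ell(\ell+15)+420.
\end{equation*}
This increases with $\ell$ and takes the values $520$ and $546$ at $\ell=5$ and
$\ell=6$. It never equals $2\cdot17\cdot16=544$. By Lemma \ref{casimir lem},
neither of the weights $\mu$ occurs as a highest weight for $\kkk_B$ in the
$\kkk_{B\cup\{j\}}$-module generated by $v$.
\end{proof}

Let $n=16k+l$ with $k,l\ge0$. Choose disjoint subsets $B_1,\dots,B_k$ of $[n]$
of size $16$, and put $\pi=\pi_{B_1}\dotsm\pi_{B_k}$. Let $\zzz\subset\aaa$ be
the subspace on which the coordinates indexed by $B_c$ have a common value $t_c$
for each $c$. The remaining coordinates are denoted $y_1,\dots,y_l$.

\begin{lem}\label{sym zeros}
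For every admissible map $\phi$, the restriction of $\pi\phi$ to $\zzz$ is
divisible by
\begin{equation*}
  D=\prod_{c<c'}(t_c-t_{c'})^{16}\prod_{c,j}(t_c-y_j).
\end{equation*}
\end{lem}
\begin{proof}
Fix $c$. Restrict $\pi_{B_c}\phi$ to the larger subspace on which the
coordinates indexed by $B_c$ equal $t_c$ and all other coordinates are free.
By Corollary \ref{admissible} and Lemma \ref{seventeen} it vanishes on each
hyperplane $x_j=t_c$ with $j\notin B_c$. So it is divisible by
$\prod_{j\notin B_c}(t_c-x_j)$. Apply the other projections and restrict to
$\zzz$. It follows that $\pi\phi|_\zzz$ is divisible by $(t_c-t_{c'})^{16}$ for
$c'\ne c$ and by each $t_c-y_j$. The factors of $D$ are pairwise coprime.
\end{proof}

The degree of $D$ is
\begin{equation}\label{excess}
  e=16\binom k2+kl=k(n-8k-8).
\end{equation}

\subsection{Proof of Theorem \ref{sym thm}}

Let $z\in\zzz$ be a point at which the $t_c$ and $y_j$ are all distinct.
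By Lemma \ref{sym zeros}, $\pi\phi(z)=0$ for every admissible $\phi$ of degree
less than $e$. In view of Proposition \ref{test}, applied with
$\llll=\bigoplus_c\kkk_{B_c}$, it suffices to find a homogeneous admissible map
$\psi$ of degree exactly $e$ with $\pi\psi(z)\ne0$.

Let $m=5+l$. Attach a label $\gamma_i\subset[m]$ to each $i\in[n]$ as follows.
In each $B_c$ use every member of $\EE$ once, and write $x_{c,\gamma}$ for the
coordinate with label $\gamma$. Give the index of the coordinate $y_j$ the
label $\{1,5+j\}$. Let $\gamma_0=\{2,3,4,5\}$ and define
\begin{equation*}
\begin{split}
  u&=\theta_1^{\gamma_1}\dotsm\theta_n^{\gamma_n}\in\Lambda_m,\\
  p(x)&=\prod_{\gamma\in\EE}\prod_{c<c'}(x_{c,\gamma}-x_{c',\gamma})
        \prod_{c,j}(x_{c,\gamma_0}-y_j),\\
  \psi(x)&=\sum_{w\in W}(-1)^w\,p(w^{-1}x)\,wu.
\end{split}
\end{equation*}
Then $\psi$ is homogeneous of the degree \eqref{excess} and satisfies condition
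(1) of Corollary \ref{admissible}.

Two labels from $\EE$ differ in at most four elements, and two of the labels
$\{1,5+j\}$ differ in two. For $\gamma\in\EE$ the set $\gamma\triangle\{1\}$ has
odd cardinality, and it equals $[5]$ only for $\gamma=\gamma_0$. So $\gamma$ and
$\{1,5+j\}$ differ in at most four elements, except that they differ in six
when $\gamma=\gamma_0$. By Lemma \ref{exterior}(1) all spins of $u$ are at most
three, and spin three can occur only for the roots $\pm(x_{c,\gamma_0}-y_j)$.
These roots divide $p$. Thus the map $pu$ satisfies condition (2) of Corollary
\ref{admissible}. So do its translates under $W$, and $\psi$ is admissible.

Let $\rho$ be the projection of $\Lambda_m$ that sets to zero all $\theta_{ia}$
with $i\in B_1\cup\dots\cup B_k$ and $a>5$. It commutes with $M$ and $\llll$.
The vector $\psi(z)$ has spin one on each $B_c$, and hence so does
$\rho\psi(z)$. Lemma \ref{exterior}(2) gives
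\begin{equation*}
  \rho\pi\psi(z)=\pi\rho\psi(z)=\rho\psi(z).
\end{equation*}
Now $\rho u=u$. The stabilizer of $u$ in $W$ consists of the $(k!)^{16}$
permutations that preserve the labels, and $p$ is alternating under this group.
So the coefficient of the monomial $u$ in $\rho\psi(z)$ is
$(k!)^{16}p(z)\ne0$. Therefore $\pi\psi(z)\ne0$. \qed

\section{Reductive Lie algebras}\label{lie sec}

We now pass to setting (L). Here the zeros come from the collision of two
clusters of eigenvalues, which carry the modules $E$ and $E_b$ of subsection
\ref{examples}. For $B\subset[n]$ with $|B|=10$ let $\pi_B$ be the projection
onto the $\kkk_B$-isotypic component of type $E$. For $C\subset[n]$ let
$\pi'_C$ be the projection onto the $\kkk_C$-isotypic component of type
$E_{|C|}$. These projections commute with $M$.

\subsection{Branching}

The \textit{content} of the cell $(i,j)$ of a Ferrers diagram is $j-i$. Write
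$\ct$ for the sum of the contents of a shape or skew shape, and $\mu'$ for the
transpose of the partition $\mu$. Use \eqref{casimir} to define $c_m$ on all of
$\mathbb Z^m$. For a partition $\mu$ with at most $m$ parts, and a sequence
$\nu$ with sum zero, one has
\begin{equation}\label{content}
  c_m(\mu)=m|\mu|+2\,\ct(\mu),\qquad c_m(\nu+(2^m))=c_m(\nu)+4m.
\end{equation}

\begin{lem}\label{branching}
Let $n\ge10$ and let $v$ be a vector of spin one on $[n]$ in the irreducible
$GL(n)$-module of highest weight $\la$. If $\pi_{[10]}v\ne0$ then
$\la_n\ge-2$.
\end{lem}
\begin{proof}
The isotypic projections for the groups
$GL(10)\subset GL(11)\subset\dots\subset GL(n)$ commute. So there are highest
weights
\begin{equation*}
  \nu^{10}=(3^4,(-2)^6),\ \nu^{11},\ \dots,\ \nu^n=\la
\end{equation*}
for which the joint projection of $v$ is nonzero. Consecutive weights interlace
\cite[8.1]{GW}. Each $\nu^m$ has sum zero, and $c_m(\nu^m)=2m(m-1)$ by Lemma
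\ref{casimir lem}. We show by induction on $m$ that $\mu=\nu^m+(2^m)$ is a
partition satisfying
\begin{equation}\label{invariant}
  \mu\supseteq(5^4),\qquad\mu'_1+\mu'_2+\mu'_3\le m+2.
\end{equation}
This is true for $m=10$, and for $m=n$ it implies the lemma.

Assume it for some $m<n$. Then $|\mu|=2m$, and \eqref{content} gives
$\ct(\mu)=m$. Put $\widetilde\mu=\nu^{m+1}+(2^{m+1})$. By interlacing only its
last entry can be negative. Let $j=\max(0,-\widetilde\mu_{m+1})$, and let
$\kappa$ be the partition obtained by adding $j$ to that entry. Then
$\kappa/\mu$ is a horizontal strip with $j+2$ cells, and
\begin{equation*}
\begin{split}
  2(m+1)(m+2)&=c_{m+1}(\widetilde\mu)=c_{m+1}(\kappa)+j(j+m)\\
  &=(m+1)(2m+2+j)+2m+2\,\ct(\kappa/\mu)+j(j+m).
\end{split}
\end{equation*}
That is,
\begin{equation}\label{strip}
  \ct(\kappa/\mu)=1-jm-\binom{j+1}2.
\end{equation}
A cell of the strip in column $c$ has content $c-1-\mu'_c$, which increases
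with $c$. Hence $\ct(\kappa/\mu)\ge\binom{j+2}2-(\mu'_1+\dots+\mu'_{j+2})$, and
so
\begin{equation*}
  \mu'_1+\dots+\mu'_{j+2}\ge jm+(j+1)^2-1.
\end{equation*}
For $j\ge2$ this contradicts $|\mu|=2m$, and for $j=1$ it contradicts
\eqref{invariant}. Thus $j=0$, and $\widetilde\mu$ is a partition obtained from
$\mu$ by adding two cells. By \eqref{strip} their contents have sum $1$. Since
$\mu'_3\ge4$, a cell added in one of the first three columns has negative
content. So at most one of the two cells lies in these columns, and
\eqref{invariant} holds for $m+1$.
\end{proof}

\begin{lem}\label{fourteen}
Let $B$ and $Q$ be disjoint subsets of $[n]$ with $|B|=10$ and $|Q|=4$. If $v$
has spin one on $B\cup Q$ then $\pi_B\pi'_Qv=0$.
\end{lem}
\begin{proof}
Decompose the $GL(B\cup Q)$-module generated by $v$ into irreducibles. The
projections of $v$ still have spin one, so we may assume that this module is
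irreducible, with highest weight $\la$. Suppose that $\pi_B\pi'_Qv\ne0$.
By Lemma \ref{branching}, $\la_{14}\ge-2$, so all entries of all weights of the
module are at least $-2$. But its restriction to $GL(Q)$ contains $E_4$, which
has the weight $(1,1,1,-3)$.
\end{proof}

\subsection{Forced zeros}

Let $n=10a+b$ with $a\ge1$ and $b\ge4$. Divide $[n]$ into intervals
$B_1,\dots,B_a$ of size $10$ and an interval $C$ of size $b$. Put
$\pi=\pi_{B_1}\dotsm\pi_{B_a}\pi'_C$. Let $\zzz\subset\aaa$ be the subspace on
which the roots inside these intervals vanish. The roots $x_j-x_i$ with
$i\in B_c$ and $j\in C$ have a common restriction $\beta_c$ to $\zzz$, and the
linear forms $\beta_1,\dots,\beta_a$ are independent.

\begin{lem}\label{lie zeros}
For every admissible map $\phi$, the restriction of $\pi\phi$ to $\zzz$ is
divisible by
\begin{equation*}
  D=(\beta_1\dotsm\beta_a)^{b-3}.
\end{equation*}
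\end{lem}
\begin{proof}
Fix $c$ and $i\in B_c$. Let $\zzz_c\supset\zzz$ be the subspace on which the
roots inside $B_c$ vanish. The $b$ linear forms $u_j=x_j-x_i$ with $j\in C$ are
independent on $\zzz_c$; complete them to a system of coordinates.

Suppose that $x\in\zzz_c$ and that $u_j(x)=0$ for all $j$ in a four-element set
$Q\subset C$. Then $\phi(x)$ has spin one on $B_c\cup Q$, and
$\pi_{B_c}\pi'_Q\phi(x)=0$ by Lemma \ref{fourteen}. Since $\pi'_Q$ commutes
with each factor of $\pi$, we get $\pi'_Q\pi\phi(x)=0$. On the other hand
$\pi\phi(x)$ is a vector of weight zero in a sum of copies of $E_b$. By item (2)
of subsection \ref{examples} it is fixed by $\pi'_Q$. Therefore $\pi\phi(x)=0$.

It follows that each monomial of $\pi\phi|_{\zzz_c}$ involves at least $b-3$ of
the variables $u_j$. On $\zzz$ all of these become $\beta_c$.
\end{proof}

\subsection{Proof of Theorem \ref{lie thm}}

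Let $L$ be the centralizer of $\zzz$ in $K$. It is a Levi subgroup whose derived
Lie algebra is $\llll=\kkk_{B_1}\oplus\dots\oplus\kkk_{B_a}\oplus\kkk_C$. Choose
$z\in\zzz$ at which only the roots of $L$ vanish. By Lemma \ref{lie zeros},
$\pi\phi(z)=0$ for every admissible $\phi$ of degree less than $a(b-3)$.

The outer tensor product $E\boxtimes\dots\boxtimes E\boxtimes E_b$ is a module
for the adjoint group of $L$, and hence for $L$. Since the restriction map
$\C[K]\to\C[L]$ is onto, it occurs in some $K$-module $V$. Let $v\in V^M$ be the
tensor product of the vectors of spin one given in subsection \ref{examples}.
Then $\pi v=v$, and $v$ has spin one for each root vanishing at $z$. Lemma
\ref{averaging} supplies an admissible map $\psi$ with $\pi\psi(z)\ne0$.
By Proposition \ref{test}, $I$ is not generated by its elements of degree less
than $N+a(b-3)$. \qed

\begin{rem}
Proposition \ref{test} is local at $z$, and $z\ne0$ whenever the degree in
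Theorem \ref{sym thm} or \ref{lie thm} exceeds $N$. So the equations of smaller
degree do not even define the projectivization of $Y$ as a scheme.
\end{rem}

\section{An application to matrices with few eigenvalues}

In this section $K$ is $O(n,\C)$ or $GL(n,\C)$. For $1\le r<n$ let $Y(r)$ be the
closure of the set of conjugates of diagonal matrices with at most $r$ distinct
entries, and let $I(r)$ be its ideal. As before, this is the complexified ideal
of the real symmetric or Hermitian matrices with at most $r$ distinct
eigenvalues. Its lowest component has degree $\binom{r+1}2$ and contains the
coordinates of $1\wedge A\wedge\dots\wedge A^r$ \cite{Do2} \cite{Do3}.

\subsection{The ideals $I(r)$}

\begin{thm}\label{few thm}
Let $m=2r+2-n$. Let $e$ be one of the following numbers.
\begin{enumerate}
\item For $O(n,\C)$: $e=k(m-8k-8)$, where $k\ge1$ and $16k\le m$.
\item For $GL(n,\C)$: $e=a(m-10a-3)$, where $a\ge1$ and $m-10a\ge4$.
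\end{enumerate}
Then $I(r)$ has a minimal generator of degree at least $\binom{r+1}2+e$.
In particular $I(r)$ is not generated by its lowest component if
$2r\ge n+15$ in the symmetric case, or if $2r\ge n+12$ in the Hermitian case.
\end{thm}

\subsection{Proof of Theorem \ref{few thm}}

Put $q=n-r-1$, so that $n=m+2q$ and $m+q=r+1$. Let $\aaa'$ be the space of
diagonal matrices
\begin{equation*}
  \diag(x_1,\dots,x_m,\xi_1,\xi_1,\dots,\xi_q,\xi_q),
\end{equation*}
and let $\Delta'$ be the Vandermonde product of its $r+1$ coordinates. Write
$\Delta'=\Delta_mR$, where $\Delta_m$ is the Vandermonde product of
$x_1,\dots,x_m$. Take the subsets of $[m]$, the projection $\pi$, the subspace
$\zzz$, and the polynomial $D$ of degree $e$ from Lemma \ref{sym zeros} or
\ref{lie zeros}, for matrices of size $m$. Let $z$ be a general point of the
subspace $\zzz'\subset\aaa'$ on which $(x_1,\dots,x_m)\in\zzz$.

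If a covariant $F$ vanishes on $Y(r)$ then $F|_{\aaa'}=\Delta'\phi$ for a
polynomial map $\phi$. For fixed $\xi$, the map
\begin{equation*}
  A\mapsto F(\diag(A,\xi_1,\xi_1,\dots,\xi_q,\xi_q))
\end{equation*}
is a covariant of $m\times m$ matrices. It vanishes when $A$ is diagonal with a
repeated entry, and its admissible map is $R\phi$. By the lemma just cited, $D$
divides $R\,\pi\phi$ on $\zzz'$. Every linear factor of $R$ involves some
$\xi_j$, whereas $D$ involves none, so $D$ divides $\pi\phi|_{\zzz'}$. Hence
$\pi\phi(z)=0$ if $F$ has degree less than $\binom{r+1}2+e$.

Next choose $v\ne0$ with $\pi v=v$, having spin one on the chosen subsets of
$[m]$ and spin zero for the $q$ positive roots that vanish on $\aaa'$. In the
symmetric case take $v=\Omega_{B_1}\dotsm\Omega_{B_k}$ from Example \ref{omega}.
For $GL(n,\C)$ take $v$ as in the proof of Theorem \ref{lie thm}, letting the
$q$ additional factors $GL(2)$ of the Levi subgroup act trivially. Let $F$ be
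the covariant given by Lemma \ref{averaging}. By property (2), it vanishes on
each diagonal matrix with fewer than $n-q=r+1$ distinct entries, and hence on
$Y(r)$. Write $F|_{\aaa'}=\Delta'\psi$. On $\aaa'$, the quotient
$\Delta'/\delta$ is a polynomial that does not vanish at $z$. So property (1)
shows that $\psi(z)$ is a nonzero multiple of $v$, and $\pi\psi(z)\ne0$.

The proof of Proposition \ref{test} now applies word for word, with $I(r)$,
$\aaa'$, $\Delta'$ and $\binom{r+1}2$ in place of $I$, $\aaa$, $\Delta$ and $N$.
\qed

\end{document}
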